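# The Vlasov–Poisson–Fokker–Planck diffusion limit from one heat estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhong proved by spectral analysis that near-Maxwellian solutions of the Vlasov–Poisson–Fokker–Planck system on $\mathbb R^3$ converge to solutions of the drift-diffusion-Poisson system at the rate $\varepsilon e^{-t/2}$, up to an initial layer. We prove this theorem, including global existence, from three short energy inequalities. The main one is a heat estimate for the electric field. It gives the uniform decay, the solution of the limit problem, and the convergence rate. The proof also weakens the hypotheses, identifies the initial layer, and shows that the order $\varepsilon$ is sharp.

## 1. Introduction

### 1.1 The problem

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\mu=\sqrt M$. The Vlasov–Poisson–Fokker–Planck system on $\mathbb R^3_x\times\mathbb R^3_v$ is
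$$
\partial_tF+\frac1\varepsilon v\cdot\nabla_xF+\frac1\varepsilon\nabla_x\Phi\cdot\nabla_vF=\frac1{\varepsilon^2}\nabla_v\cdot(\nabla_vF+vF),\qquad \Delta_x\Phi=\int F\,dv-1 .
$$
Differential operators without a subscript act in $x$. Put
$$
a=\frac v2+\nabla_v,\qquad a^*=\frac v2-\nabla_v,\qquad L=-a^*\!\cdot a=\Delta_v-\frac{|v|^2}4+\frac32,
$$
$$
\rho_f=\int f\mu\,dv,\qquad E_f=\nabla\Delta^{-1}\rho_f,\qquad P_1f=f-\rho_f\,\mu .
$$
For $F=M+\mu f$ we have $\nabla\Phi=E_f$, and the system becomes
$$
\partial_tf+\frac1\varepsilon v\cdot\nabla f-\frac1{\varepsilon^2}Lf=\frac1\varepsilon\,a^*\!\cdot(E_f\,\mu+E_f\,f),\qquad f(0)=f_0. \tag{1}
$$
The limit problem is the drift-diffusion-Poisson system
$$
\partial_tn+(1-\Delta)n=-\operatorname{div}(n\bar E),\qquad \bar E=\nabla\Delta^{-1}n,\qquad n(0)=\rho_{f_0}. \tag{2}
$$

Write $\|u\|_\sigma=\|(1-\Delta)^{\sigma/2}u\|_{L^2}$, with inner product $\langle\cdot,\cdot\rangle_\sigma$. This is the $H^\sigma_x$ norm for functions of $x$, and the $H^\sigma_xL^2_v$ norm for functions of $(x,v)$.

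Fix $s>3/2$. Let $\mathcal H$ be the Hilbert space of real $f\in H^s_xL^2_v$ with $E_f\in L^2$, with norm
$$
\|f\|_{\mathcal H}^2=\|f\|_s^2+\|E_f\|_s^2=\|P_1f\|_s^2+\|E_f\|_{s+1}^2. \tag{3}
$$
The second equality holds because $|\hat\rho_f|=|\xi|\,|\hat E_f|$. A *solution* means a distributional solution for which $f$, respectively $n\mu$, is bounded in $\mathcal H$ on bounded time intervals.

### 1.2 Previous results

Convergence of weak solutions, without a rate, is due to Poupaud–Soler [13], Goudon [6] and El Ghani–Masmoudi [4]. Hwang–Jang [8] proved exponential decay near $M$ for fixed $\varepsilon$. The result we reprove is the following.

**Zhong's theorem** [15, Theorems 1.1 and 1.2]. *Let $\delta_0$ and $\varepsilon$ be small, and let $\|f_0\|_4+\|\rho_{f_0}\|_{L^1}\le\delta_0$. Then (1) and (2) have unique global solutions, and*
$$
\|f(t)\|_4+\|E_f(t)\|_4+\|n(t)\|_4+\|\bar E(t)\|_4\le C\delta_0e^{-t/2}.
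$$
*If also $\|\nabla_vf_0\|_3+\|vf_0\|_3\le\delta_0$, then for some $c>0$ independent of $\varepsilon$,*
$$
\|f(t)-n(t)\mu\|_2+\|E_f(t)-\bar E(t)\|_2\le C\delta_0\big(\varepsilon e^{-t/2}+e^{-ct/\varepsilon^2}\big). \tag{4}
$$
*If $P_1f_0=0$, the term $e^{-ct/\varepsilon^2}$ can be omitted.*

We know of no other proof of this statement. There are related non-spectral results in other settings.

- Herda–Rodrigues [7] obtain convergence uniformly in time on $\mathbb T^2$, for large Debye length, using hypocoercive and hypoelliptic functionals. They identify the homogeneous Fokker–Planck flow on the initial time scale, and note that their method gives rates for smoother data.
- Blaustein [1] obtains nearly optimal rates for data in weighted $L^p$ spaces, on bounded time intervals that grow as $\varepsilon\to0$.
- Fang–Qi [5] obtain convergence on $\mathbb T^3$, without a rate, from energy estimates with mixed $x,v$ derivatives and compactness.

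### 1.3 The result

**Theorem.** *Let $s>3/2$. There are $\varepsilon_0,\delta_*,C>0$, depending only on $s$, such that the following holds whenever $0<\varepsilon\le\varepsilon_0$ and $\delta:=\|f_0\|_{\mathcal H}\le\delta_*$.*

**(a)** *Problems (1) and (2) have unique global solutions. They are continuous in time, and*
$$
\|f(t)\|_{\mathcal H}+\|n(t)\mu\|_{\mathcal H}\le C\delta e^{-t/2}.
$$

**(b)** *For all $t\ge0$,*
$$
\big\|f(t)-n(t)\mu-e^{tL/\varepsilon^2}P_1f_0\big\|_{s-1}+\|E_f(t)-\bar E(t)\|_s\le C\delta\,\varepsilon\,e^{-t/2}.
$$
*The initial layer satisfies $\|e^{tL/\varepsilon^2}P_1f_0\|_s\le e^{-t/\varepsilon^2}\|P_1f_0\|_s$.*

**(c)** *If $f_0$ is fixed and $\rho_{f_0}\neq0$, the factor $\varepsilon$ in (b) cannot be replaced by $o(\varepsilon)$.*

**The case $s=4$ contains Zhong's theorem.** Since $|\xi|^{-2}$ is integrable on the unit ball of $\mathbb R^3$,
$$
\|E_{f_0}\|_4^2=\int(1+|\xi|^2)^4|\xi|^{-2}|\hat\rho_{f_0}|^2\,d\xi\le C\big(\|\rho_{f_0}\|_{L^1}^2+\|f_0\|_4^2\big).
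$$
Hence $\delta\le C\delta_0$. Part (a) gives existence, uniqueness and decay. Part (b) gives (4) with $c=1$, and the layer vanishes when $P_1f_0=0$.

### 1.4 What is new

The main contribution is the proof. In addition to a nonlinear energy estimate, the argument of [15] needs:

- resolvent bounds and a high-frequency spectral gap;
- the construction and expansion of an eigenvalue and its eigenfunction;
- a contour-integral decomposition of the semigroup;
- first and second order fluid approximations of the semigroup;
- further energy estimates for $vf$ and $\nabla_vf$.

We use none of these. Nor do we need a Hilbert expansion, hypoelliptic regularity, or a compactness argument.

Instead we use the fact that $E_f$ solves the same heat equation as $\bar E$, up to terms that cost a factor $\varepsilon$ in Lemma 1 below. That lemma is applied to $E_f$, to $\bar E$, and to $E_f-\bar E$. The only other estimates are the basic energy inequality for $f$ and its analogue for $P_1f$.

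The statement is also stronger. No velocity derivative or weight is assumed on $f_0$, and any $s>3/2$ is allowed. The error estimate loses one $x$-derivative instead of two. The layer is explicit, and the rate has a matching lower bound.

The ingredients have precedents. Taking moments is the classical approach to this limit [6, 13], and the factorization $L=-a^*\!\cdot a$ is standard. The cross term in Lemma 1 is of the usual hypocoercive type [3, 8]. Such a term, and the divergence of equation (11), appear in [15, §4], where they serve only for the uniform bounds. Estimating an antiderivative of the density error is the stream-function idea used for relaxing Euler systems [9, 10]. See [12] for an Euler–Poisson analogue of (b).

## 2. Notation and standard facts

The symbol $\lesssim$ hides constants depending only on $s$. The operator $Q=\nabla\Delta^{-1}\operatorname{div}$ is the orthogonal projection onto gradient fields in every $H^\sigma$. On a time interval $[0,T)$, with $T\le\infty$, set
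$$
\|u\|_{X^\sigma}=\sup_{0\le t<T}e^{t/2}\|u(t)\|_\sigma,\qquad
\|u\|_{Y^\sigma}^2=\int_0^Te^{t}\|u(t)\|_\sigma^2\,dt,\qquad
\|f\|_{\mathcal X}=\sup_{0\le t<T}e^{t/2}\|f(t)\|_{\mathcal H}.
$$
We use three textbook facts.

**Products.** Since $H^s(\mathbb R^3)$ is an algebra,
$$
\|uw\|_s\lesssim\|u\|_s\|w\|_s,\qquad\text{and hence}\qquad \|uw\|_{Y^s}\lesssim\|u\|_{X^s}\|w\|_{X^s}. \tag{5}
$$
One factor may depend on $v$: apply the scalar inequality for each $v$ and integrate its square.

**Hermite functions.** They form an orthonormal basis of $L^2_v$, and $-L$ multiplies those of degree $k$ by $k$. Degree $0$ consists of $\mu$, and degree $1$ of the functions $v_j\mu$. Also, in $L^2_v$,
$$
\langle-Lg,g\rangle=\|ag\|^2=\|\nabla_vg\|^2+\tfrac14\|vg\|^2-\tfrac32\|g\|^2 .
$$
Therefore
$$
\|P_1g\|_\sigma\le\|ag\|_\sigma,\qquad \|vg\|_\sigma^2\le4\|ag\|_\sigma^2+6\|g\|_\sigma^2,\qquad \|e^{tL}P_1g\|_\sigma\le e^{-t}\|P_1g\|_\sigma. \tag{6}
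$$

**Lions' theorem** ([2, Theorem 10.9], [11], [14, Ch. III, Lemma 1.2]). Let $V\subset H\subset V'$ be separable Hilbert spaces with dense continuous embeddings. Let $A:V\to V'$ be bounded and linear, with $\langle Au,u\rangle\ge c\|u\|_V^2-C\|u\|_H^2$ for some $c>0$. For $T<\infty$, $u_0\in H$ and $g\in L^2(0,T;V')$, the problem $u'+Au=g$, $u(0)=u_0$ has a solution with $u\in L^2(0,T;V)$ and $u'\in L^2(0,T;V')$. Every function with this regularity lies in $C([0,T];H)$ and satisfies $\frac d{dt}\|u\|_H^2=2\langle u',u\rangle$.

## 3. The heat estimate

**Lemma 1.** *Let $0\le\varepsilon\le1$ and $\sigma\ge1$. Suppose that $U,q\in C([0,T);L^2_x)$ satisfy*
$$
\partial_tU+(1-\Delta)U=\varepsilon\,\partial_tq+g .
$$
*Then, with an absolute constant,*
$$
\|U\|_{X^\sigma}+\|U\|_{Y^{\sigma+1}}\lesssim\|U(0)\|_\sigma+\|g\|_{Y^{\sigma-1}}+\|q\|_{Y^\sigma}+\|\varepsilon q\|_{X^\sigma}+\|\varepsilon\partial_tU\|_{Y^\sigma}.
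$$

For $\varepsilon=0$ and $q=0$ the last three terms vanish, and this is the usual energy estimate for the heat equation.

*Proof.* Assume that the right side is finite. It suffices to treat functions with Fourier support in $|\xi|\le R$, and then let $R\to\infty$. For such functions, the hypotheses and the equation make $U$ and $\varepsilon q$ locally $H^1$ in time, with values in every Sobolev space.

Put $J=\|U\|_\sigma^2-2\langle\varepsilon q,U\rangle_\sigma$. The equation gives
$$
J'=-2\|U\|_{\sigma+1}^2+2\langle g,U\rangle_\sigma-2\langle q,\varepsilon\partial_tU\rangle_\sigma .
$$
Add $J$, and use $\|U\|_\sigma\le\|U\|_{\sigma+1}$ and Young's inequality:
$$
J'+J+\tfrac12\|U\|_{\sigma+1}^2\le2\|g-\varepsilon q\|_{\sigma-1}^2+\|q\|_\sigma^2+\|\varepsilon\partial_tU\|_\sigma^2 .
$$
Multiply by $e^t$ and integrate. The claim follows because
$$
\tfrac12\|U\|_\sigma^2-2\|\varepsilon q\|_\sigma^2\le J\le2\|U\|_\sigma^2+\|\varepsilon q\|_\sigma^2 .\qquad\square
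$$

## 4. The linear kinetic problem

Replace the product $E_ff$ in (1) by a given vector field $h(t,x,v)$:
$$
\partial_tf+\frac1\varepsilon v\cdot\nabla f-\frac1{\varepsilon^2}Lf=\frac1\varepsilon\,a^*\!\cdot(E_f\,\mu+h),\qquad f(0)=f_0. \tag{7}
$$
We measure solutions by
$$
N(f)=\|f\|_{\mathcal X}+\varepsilon^{-1}\|af\|_{Y^s}.
$$

### 4.1 The equation for the field

Write $\rho=\rho_f$ and $E=E_f$. Define
$$
m_j=\int f\,v_j\mu\,dv,\qquad S_{ij}=\int f\,(v_iv_j-\delta_{ij})\mu\,dv=\int(a_if)\,v_j\mu\,dv,\qquad q=Qm .
$$
Bessel's inequality and (6) give
$$
\|q\|_\sigma\le\|m\|_\sigma\le\|P_1f\|_\sigma\le\|af\|_\sigma,\qquad \|S\|_\sigma\le\|af\|_\sigma. \tag{8}
$$

Integrate (7) in $v$ against $\mu$ and against $v_j\mu$. Since $a\mu=0$ and $a_i(v_j\mu)=\delta_{ij}\mu$, we obtain
$$
\varepsilon\partial_t\rho+\operatorname{div}m=0,\qquad
\varepsilon\partial_tm+\nabla\rho+\operatorname{div}S+\frac m\varepsilon=E+\rho_h, \tag{9}
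$$
where $\rho_h=\int h\mu\,dv$. The first equation says that
$$
\varepsilon\partial_tE=-q. \tag{10}
$$
Apply $Q$ to the second equation, and use (10) and $\nabla\rho=\Delta E$:
$$
\boxed{\ \partial_tE+(1-\Delta)E=\varepsilon\partial_tq+Q\operatorname{div}S-Q\rho_h .\ } \tag{11}
$$
This has the form required by Lemma 1. By (8) and (10), the kinetic terms in that lemma are small:
$$
\|Q\operatorname{div}S\|_{Y^{s-1}}+\|q\|_{Y^s}+\|\varepsilon q\|_{X^s}+\|\varepsilon\partial_tE\|_{Y^s}
\le3\|af\|_{Y^s}+\varepsilon\|f\|_{\mathcal X}\le3\varepsilon N(f). \tag{12}
$$

### 4.2 The uniform estimate

**Lemma 2.** *There is $\varepsilon_0\in(0,\frac12]$ with the following property. For $0<\varepsilon\le\varepsilon_0$, $T\le\infty$, $f_0\in\mathcal H$ and $h\in Y^s$, problem (7) has a unique solution. It is continuous with values in $\mathcal H$, and*
$$
N(f)\lesssim\|f_0\|_{\mathcal H}+\|h\|_{Y^s}. \tag{13}
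$$

*Proof.* The constant will not depend on $T$, so we may take $T<\infty$. Let $\Pi_R$ be the Fourier projection onto $R^{-1}\le|\xi|\le R$. It commutes with all the operators in (7).

*Truncated data.* Suppose first that $f_0=\Pi_Rf_0$ and $h=\Pi_Rh$. Take $H=\Pi_R(H^s_xL^2_v)$ and $V=\{u\in H:\|au\|_s<\infty\}$, with the graph norm. By (6) and the frequency restriction, the operator
$$
Bu=\varepsilon^{-1}\big(a^*\!\cdot(E_u\mu)-v\cdot\nabla u\big)
$$
is bounded from $H$ to $V'$. Lions' theorem therefore applies to $A=-\varepsilon^{-2}L-B$. It gives a solution $f$ with $N(f)<\infty$, which may be used as a test function.

*The estimate.* Test (7) with $f$. The transport term vanishes, and by (10),
$$
\varepsilon^{-1}\langle a^*\!\cdot(E\mu),f\rangle_s=\varepsilon^{-1}\langle E,m\rangle_s=\varepsilon^{-1}\langle E,q\rangle_s=-\tfrac12\tfrac d{dt}\|E\|_s^2 .
$$
Thus
$$
\frac d{dt}\|f\|_{\mathcal H}^2+\frac2{\varepsilon^2}\|af\|_s^2=\frac2\varepsilon\langle h,af\rangle_s\le\frac1{\varepsilon^2}\|af\|_s^2+\|h\|_s^2 .
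$$
Multiply by $e^t$ and integrate. The weight produces the term $\int e^t\|f\|_{\mathcal H}^2\,dt$, which is at most $\|af\|_{Y^s}^2+\|E\|_{Y^{s+1}}^2$ by (3) and (6). Hence
$$
N(f)\lesssim\|f_0\|_{\mathcal H}+\|h\|_{Y^s}+\varepsilon N(f)+\|E\|_{Y^{s+1}} .
$$
Lemma 1 applied to (11), together with (12), gives
$$
\|E\|_{Y^{s+1}}\lesssim\|f_0\|_{\mathcal H}+\|h\|_{Y^s}+\varepsilon N(f).
$$
For small $\varepsilon_0$ we absorb $\varepsilon N(f)$ and obtain (13), uniformly in $R$ and $T$.

*General data.* By (13), the solutions with data $(\Pi_Rf_0,\Pi_Rh)$ are Cauchy in the norm $N$ as $R\to\infty$. Their limit is continuous, solves (7), and satisfies (13).

*Uniqueness.* Let $f$ be any solution with $f_0=0$ and $h=0$. Then $u=\Pi_Rf$ solves $\partial_tu-\varepsilon^{-2}Lu=Bu$. Test this with the projection $u_k$ of $u$ onto the Hermite functions of degree at most $k$:
$$
\tfrac12\tfrac d{dt}\|u_k\|_s^2+\varepsilon^{-2}\|au_k\|_s^2\le C_{\varepsilon,R}\|u\|_s\big(\|u\|_s+\|au_k\|_s\big).
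$$
So $\|u_k(t)\|_s^2\le C'_{\varepsilon,R}\int_0^t\|u\|_s^2\,d\tau$. Letting $k\to\infty$ and using Gronwall's lemma gives $u=0$. Since $R$ is arbitrary, $f=0$. $\square$

## 5. Proof of the Theorem

### Step 1. Existence and decay

Take $T=\infty$. For continuous $g$ with $\|g\|_{\mathcal X}<\infty$, let $\Gamma g$ be the solution of (7) with $h=E_g\,g$. By Lemma 2 and (5), there is $K=K(s)$ such that
$$
N(\Gamma g)\le K\big(\delta+\|g\|_{\mathcal X}^2\big),\qquad
\|\Gamma g-\Gamma\tilde g\|_{\mathcal X}\le K\big(\|g\|_{\mathcal X}+\|\tilde g\|_{\mathcal X}\big)\|g-\tilde g\|_{\mathcal X}.
$$
If $8K^2\delta\le1$, then $\Gamma$ is a contraction of the ball $\|g\|_{\mathcal X}\le2K\delta$. Its fixed point $f$ solves (1), and
$$
N(f)\lesssim\delta. \tag{14}
$$

With $n=\operatorname{div}\bar E$, problem (2) is equivalent to the following equation for the gradient field $\bar E$:
$$
\partial_t\bar E+(1-\Delta)\bar E=-Q(\bar E\operatorname{div}\bar E),\qquad \bar E(0)=E_{f_0}. \tag{15}
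$$
Here $\|E_{f_0}\|_{s+1}\le\delta$ by (3). By (5), any vector fields $W,\tilde W$ satisfy
$$
\|Q(W\operatorname{div}\tilde W)\|_{Y^s}\lesssim\|W\|_{X^{s+1}}\|\tilde W\|_{X^{s+1}} .
$$
The same contraction argument therefore works for continuous gradient fields in $X^{s+1}$. The linear problem is now the heat equation, and Lemma 1 with $\varepsilon=0$, $q=0$, $\sigma=s+1$ replaces (13). We obtain a solution with
$$
\|\bar E\|_{X^{s+1}}+\|\bar E\|_{Y^{s+2}}+\|\partial_t\bar E\|_{Y^s}\lesssim\delta, \tag{16}
$$
where the bound on $\partial_t\bar E$ is read off from (15). Since $\|n\mu\|_{\mathcal H}=\|\bar E\|_{s+1}$, the estimate in (a) follows.

For uniqueness, let $f,\tilde f$ be any two solutions of (1) on a bounded interval. Their difference solves (7) with zero initial datum and $h=E_ff-E_{\tilde f}\tilde f$. Lemma 2 on $[0,t)$ and (5) give
$$
\|(f-\tilde f)(t)\|_{\mathcal H}^2\le C'\int_0^t\|f-\tilde f\|_{\mathcal H}^2\,d\tau ,
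$$
where $C'$ depends on the bounds for the two solutions. Gronwall's lemma gives $f=\tilde f$. The same argument in $H^{s+1}$, using Lemma 1, applies to (15). This proves (a).

### Step 2. The field and the density

Let $E=E_f$ and $U=E-\bar E$, so that $U(0)=0$ and $\operatorname{div}U=\rho_f-n$. Subtract (15) from (11), in which now $\rho_h=\rho_fE$:
$$
\partial_tU+(1-\Delta)U=\varepsilon\partial_tq+Q\operatorname{div}S-Q\big(E\operatorname{div}U+nU\big).
$$
By (5) and (a), $\|E\operatorname{div}U+nU\|_s\lesssim\delta\|U\|_{s+1}$. Lemma 1 and (12) therefore give
$$
\|U\|_{X^s}+\|U\|_{Y^{s+1}}\lesssim\varepsilon N(f)+\varepsilon\|\partial_t\bar E\|_{Y^s}+\delta\|U\|_{Y^{s+1}} .
$$
For $T<\infty$ the left side is finite by (a), so the last term can be absorbed if $\delta_*$ is small. Use (14) and (16), and let $T\to\infty$:
$$
\|E(t)-\bar E(t)\|_s+\|\rho_f(t)-n(t)\|_{s-1}\lesssim\delta\,\varepsilon\,e^{-t/2}. \tag{17}
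$$

### Step 3. The microscopic part

Let $w=P_1f-e^{tL/\varepsilon^2}P_1f_0$. Then $w=P_1w$, $w(0)=0$, and
$$
\partial_tw-\frac1{\varepsilon^2}Lw=\frac1\varepsilon P_1\big[a^*\!\cdot(E\mu+Ef)-v\cdot\nabla f\big].
$$
Take $H=H^{s-1}_xL^2_v$ and $V=\{u\in H:\|au\|_{s-1}<\infty\}$. By (14) and the Hermite expansion of the layer, $w\in L^2_{\rm loc}([0,\infty);V)$. By (6) and the equation, $\partial_tw\in L^2_{\rm loc}([0,\infty);V')$. So we may test with $w$.

Since $w=P_1w$, (6) gives $\|w\|_{s-1}\le\|aw\|_{s-1}$ and $\|vw\|_{s-1}\le\sqrt{10}\,\|aw\|_{s-1}$. Using (5) and (a), we get
$$
\begin{aligned}
\frac12\frac d{dt}\|w\|_{s-1}^2+\frac1{\varepsilon^2}\|aw\|_{s-1}^2
&=\frac1\varepsilon\langle E\mu+Ef,aw\rangle_{s-1}-\frac1\varepsilon\langle\nabla f,vw\rangle_{s-1}\\
&\le\frac{C\delta e^{-t/2}}{\varepsilon}\,\|aw\|_{s-1}.
\end{aligned}
$$
By Young's inequality,
$$
\frac d{dt}\|w\|_{s-1}^2+\frac1{\varepsilon^2}\|w\|_{s-1}^2\le C^2\delta^2e^{-t}.
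$$
Since $w(0)=0$ and $\varepsilon\le\frac12$,
$$
\|w(t)\|_{s-1}^2\le\frac{C^2\delta^2e^{-t}}{\varepsilon^{-2}-1}\le2C^2\delta^2\varepsilon^2e^{-t}. \tag{18}
$$
Finally,
$$
f-n\mu-e^{tL/\varepsilon^2}P_1f_0=(\rho_f-n)\mu+w .
$$
So (17) and (18) prove the error estimate in (b). The bound on the layer is the last inequality in (6).

### Step 4. Sharpness

Let $r=f-n\mu-e^{tL/\varepsilon^2}P_1f_0$. Integrate (10) over $[0,\infty)$ and use $E(t)\to0$. By (8) and (6),
$$
\varepsilon\|E_{f_0}\|_0\le\int_0^\infty\|P_1f\|_0\,dt\le\int_0^\infty\big(\|r\|_0+\delta e^{-t/\varepsilon^2}\big)\,dt\le2\sup_{t\ge0}e^{t/2}\|r(t)\|_0+\delta\varepsilon^2 .
$$
Hence
$$
\liminf_{\varepsilon\to0}\ \varepsilon^{-1}\sup_{t\ge0}e^{t/2}\|r(t)\|_0\ge\tfrac12\|E_{f_0}\|_0 ,
$$
which is positive when $\rho_{f_0}\ne0$. This proves (c). $\blacksquare$
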